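\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\DeclareMathOperator*{\esssup}{ess\,sup}

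\title{The log-correlated field has no height gap\\ in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Do the level lines of the planar Gaussian free field have counterparts in higher dimensions? In the plane, $\SLE_4$, $\CLE_4$, the two-valued sets and the first passage sets are all local sets with a {\bf height gap}: off the set, the conditional mean of the field omits an interval of values. The conformally invariant field in dimension $d$ is the log-correlated field, which for $d=4$ is the continuum membrane model.

We prove that none of these objects exists for the log-correlated field when $d\geq 3$. Almost surely, if the conditional mean given a local set is bounded from one side near a fixed boundary point, then it takes values arbitrarily close to zero off the set. The set is not assumed to be thin, connected, or determined by the field.

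The obstruction comes from the order of the underlying operator. We show that the field with covariance $(-\Delta)^{-s}$ has no two-valued sets when $s>1$, and no first passage sets when in addition $d<4s-2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The planar Gaussian free field (GFF) is not a function, and yet it has level lines. Schramm and Sheffield \cite{SS09,SS13} made sense of them through the conditional law of the field. Given a level line, the field is a zero-boundary GFF in the complement of the line, plus a function equal to a constant $\lambda$ on one side and $-\lambda$ on the other. The jump $2\lambda$ is called the height gap. Much of what is known about the geometry of the GFF is built on random sets of this kind.

Other parts of the planar theory extend to the log-correlated Gaussian field in $\R^d$. This field is M\"obius invariant, and one can exponentiate it to obtain random measures and random metrics \cite{DRSV17,DGZ23}. Whether it has level sets, and more generally whether the planar theory of local sets has analogs for other fractional Gaussian fields, is a problem raised in the surveys \cite{DRSV17,LSSW16}.

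We settle the problem for the log-correlated field when level sets are understood in the sense of Schramm and Sheffield, that is, as local sets with a height gap. The answer is negative in every dimension $d\geq3$. The idea is to push the field down very hard in the interior of the domain. A local set whose conditional mean is bounded from below must then retreat into a thin collar along the boundary. In the plane, a thin collar can hide a jump of the field. In higher dimensions it cannot.

\subsection{Background on the fields and their local sets}

\subsubsection{Fractional Gaussian fields}

Fix $d\geq2$ and let $\HH=\R^{d-1}\times(0,\infty)$. We write points of $\HH$ as $x=(\theta,y)$, so that $x_1=\theta_1$, and we let $B_\rho=\{x\in\HH:|x|<\rho\}$. The {\bf fractional Gaussian field} of order $s$ on an open set $U\subseteq\HH$, with zero boundary conditions, is the standard Gaussian associated with the completion of $C_0^\infty(U)$ in the norm
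\begin{equation}\label{eqn::norm}
\|u\|^2=\int_{\R^d}|\xi|^{2s}\,|\wh u(\xi)|^2\,d\xi ;
\end{equation}
see \cite{LSSW16}. The value $s=1$ gives the GFF, $s=2$ gives the membrane model, and $s=d/2$ gives the {\bf log-correlated field}.

Let $\Gamma$ be such a field on $\HH$. A random closed set $A$ is a {\bf local set} of $\Gamma$ if there is a random distribution $h_A$, continuous off $A$, such that given $(A,h_A)$ the difference $\Gamma-h_A$ is the field of order $s$ on $\HH\setminus A$. We call $h_A$ the conditional mean. Definition~\ref{def::local} gives the details. Inequalities such as $h_A\geq-K$ are always meant in the sense of distributions, so they also constrain the part of $h_A$ which is carried by $A$.

\subsubsection{The height gap in the plane}

When $d=2$ and $s=1$, there are three basic families of examples.
\begin{enumerate}
\item {\bf Level lines.} Let $m$ be the bounded harmonic function with boundary values $-\lambda$ and $\lambda$ on the two halves of $\partial\HH$. There is a local set for which $h_A+m$ is a function with values in $\{-\lambda,\lambda\}$. It is an $\SLE_4$ curve \cite{SS13,Dub09}.
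\item {\bf Two-valued sets.} If $a,b>0$ and $a+b\geq2\lambda$, there is a local set for which $h_A$ is a function with values in $\{-a,b\}$ \cite{ASW19}. The case $a=b=2\lambda$ is the coupling of the GFF with $\CLE_4$ found by Miller and Sheffield, a proof of which is given in \cite{ASW19}.
\item {\bf First passage sets.} If $a>0$, there is a local set for which $h_A=-a$ off $A$ and $h_A\geq-a$ \cite{ALS20}. In this case $h_A+a$ is a non-zero measure supported on $A$.
\end{enumerate}
We use the same conditions on $h_A$ to define two-valued sets and first passage sets for all $d$ and $s$.

\subsubsection{Higher dimensions}

Most work outside the plane concerns $s=1$. Thin local sets of the GFF are studied in all dimensions in \cite{Sep19}, and Cai and Ding \cite{CD26} treat the scaling limit of the associated loop soup clusters for $d=3,4,5$. The tools available for $s=1$ include the maximum principle and the random walk representation, and both are lost when $s>1$.

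For the log-correlated field, the closest earlier work that we know is that of Ding, Gwynne and Zhuang \cite{DGZ24}. They show that the thick points contain an unbounded path when $d$ is sufficiently large. In the plane, the coupling with $\CLE_4$ forces the thick points to be totally disconnected \cite{APP23}, so their result is evidence against an analog of $\CLE_4$ for large $d$. It does not reach $d=3$ or $d=4$, and it does not concern first passage sets.

\subsection{Main results}

To allow for non-zero boundary conditions, we fix $b_-,b_+\in\R$ and a continuous function $m\colon\HH\to\R$ such that
\begin{equation}\label{eqn::m}
m(x)\to b_\pm\quad\text{as}\quad x\to0\quad\text{with}\quad \pm x_1>0\quad\text{and}\quad y/|x_1|\to0 .
\end{equation}
The simplest choice is $m=0$. Another, for $d=4$, is $m=\lambda(1-2\vartheta/\pi+\sin(2\vartheta)/\pi)$, where $\vartheta$ is the argument of $x_1+iy$. This function is biharmonic, with boundary values $\pm\lambda$ and vanishing normal derivative.

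\begin{theorem}\label{thm::main}
Let $d\geq3$ and let $A$ be a local set of the log-correlated field on $\HH$. Almost surely, the following holds for every $\rho>0$. If $h_A$ is bounded from below or from above in $B_\rho$, then the closure of
\[ \{h_A(x)+m(x): x\in B_\rho\setminus A\} \]
contains the closed interval with endpoints $b_-$ and $b_+$.
\end{theorem}

Each of the three planar examples violates this conclusion. In higher dimensions they are therefore all excluded, even as events of small positive probability.

\begin{corollary}\label{cor::main}
Let $d\geq3$ and let $A$ be a local set of the log-correlated field on $\HH$. Each of the following events has probability zero.
\begin{enumerate}[(i)]
\item (Level surfaces.) The distribution $h_A+m$ is a function which takes finitely many values. Here $m$ is any given bounded continuous function satisfying \eqref{eqn::m} with $b_-\neq b_+$.
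\item (Two-valued sets.) For some $a,b>0$, the distribution $h_A$ is a function with values in $\{-a,b\}$.
\item (First passage sets.) For some $a>0$, we have $h_A\geq-a$, and $h_A=-a$ off $A$.
\end{enumerate}
\end{corollary}

By M\"obius invariance the same statements hold in a ball (Remark~\ref{rem::ball}). Our second theorem concerns fields of arbitrary order $s>1$.

\begin{theorem}\label{thm::orders}
Let $d\geq2$ and $s>1$, and let $\Gamma$ be the field of order $s$ on $\HH$.
\begin{enumerate}[(i)]
\item Let $0<c\leq K$. No local set of $\Gamma$ almost surely satisfies both $-K\leq h_A\leq K$ in $\HH$ and $|h_A|\geq c$ off $A$. In particular, $\Gamma$ has no two-valued sets.
\item If $d<4s-2$, then $\Gamma$ has no first passage sets.
\end{enumerate}
\end{theorem}

For instance, the membrane model has no first passage sets in dimensions two to five.

These results are about local sets, and they use the boundary of the domain. We do not decide whether the level sets of a regularized field converge. We show that no limit can be coupled with the field in the way that $\SLE_4$ and $\CLE_4$ are.

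Two ingredients of the proofs are familiar from the case $s=1$. One is the behavior of a local set under a Cameron--Martin shift \cite{ALS20}. The other is the principle that a one-sided bound on $h_A$ constrains the capacity of $A$. It underlies the exact laws for first passage sets in \cite{LW18,ALS20}, where it is implemented by growing $A$ continuously. We use a version which needs no growth process.

\subsection{Outline}

Section~\ref{sec::exponents} is a heuristic explanation of the threshold $s=1$. Section~\ref{sec::prelim} collects the definitions and a trace inequality. In Section~\ref{sec::tilt} we prove the main estimate, Proposition~\ref{prop::key}. We deduce Theorem~\ref{thm::main} from it in Section~\ref{sec::log} by zooming in at a boundary point. Theorem~\ref{thm::orders} is proved in Section~\ref{sec::orders}, and Section~\ref{sec::questions} lists some questions.

\section{Scaling exponents near the boundary}\label{sec::exponents}

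This section is motivation only and is not used in the proofs.

Let $f\geq0$ be a bump function and let $\varphi$ solve $(-\Delta)^s\varphi=f$ with zero boundary conditions. Near the boundary, $\varphi$ is comparable to $y^s$. Shift the field by $-t\varphi$ with $t$ large. This lowers $(h_A,f)$ by $tV$, where $V$ is the least energy of a function that agrees with $\varphi$ near $A$. If $h_A$ is to stay bounded from below, then $V$ must be $O(1/t)$.

The energy of $y^s$ in a collar of width $\delta$ is of order $\delta$, whatever the value of $s$. So $A$ occupies almost none of the region above height $\delta$ once $t\delta\gg1$. On the other hand, a function of energy $t^2V=O(t)$ has size at most of order $t^{1/2}\delta^{s-1/2}$ at height $\delta$. So the shift is invisible at that height once $t\delta^{2s-1}\ll1$.

When both conditions hold, the average of $h_A$ at height $\delta$ is close to zero, and almost all of it is taken over a single component of $\HH\setminus A$. This leaves no room for a gap. The two conditions are compatible exactly when $s>1$.

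\section{Preliminaries}\label{sec::prelim}

From now on $d\geq2$ and $s>1$. We write $(\cdot,\cdot)$ for the pairing of distributions with test functions. The letters $C$ and $c_0$ denote positive constants which depend only on $d$, $s$ and the test functions fixed below. The value of $C$ may change from line to line. We set
\[ S=(-1,1)^{d-1}\quad\text{and}\quad \CB=S\times(0,4). \]

\subsection{Sobolev spaces}

For $U\subseteq\HH$ open, let $\CH(U)$ be the completion of $C_0^\infty(U)$ in the norm \eqref{eqn::norm}. We write $\CH=\CH(\HH)$ and denote its inner product by $\langle\cdot,\cdot\rangle$.

\begin{lemma}\label{lem::trace}
The space $\CH$ embeds continuously in $L^2_{\rm loc}(\HH)$. For every $u\in\CH$ and every $w\in\R^{d-1}$ with $|w|\leq2\sqrt d$,
\begin{equation}\label{eqn::trace}
\int_{\R^{d-1}}\esssup_{y>0}\frac{|u(\theta+yw,y)|^2}{y^{2s-1}}\,d\theta\leq C\|u\|^2 .
\end{equation}
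\end{lemma}

\begin{proof}
Fix an integer $k>s$, and let $F\in C_0^\infty((0,\infty))$ be extended by zero to $\R$. For $y>0$ and $j\geq1$ we have $F(y-jy)=0$. Hence
\[ F(y)=\sum_{j=0}^k(-1)^j\binom kjF(y-jy)=\frac1{\sqrt{2\pi}}\int_\R e^{iy\zeta}(1-e^{-iy\zeta})^k\wh F(\zeta)\,d\zeta. \]
Since $\int_\R|1-e^{-i\zeta}|^{2k}|\zeta|^{-2s}d\zeta<\infty$, the Cauchy--Schwarz inequality gives
\[ |F(y)|^2\leq Cy^{2s-1}\int_\R|\zeta|^{2s}|\wh F(\zeta)|^2\,d\zeta. \]
For $u\in C_0^\infty(\HH)$, apply this to $F(y)=u(\theta+yw,y)$ and integrate over $\theta$. By Plancherel's theorem, the left side of \eqref{eqn::trace} is at most $C\int|\xi\cdot(w,1)|^{2s}|\wh u(\xi)|^2d\xi\leq C\|u\|^2$.

Thus a Cauchy sequence $(u_n)$ of test functions converges in the norm defined by the left side of \eqref{eqn::trace}. In particular it converges in $L^2_{\rm loc}$ and as tempered distributions. If the limit is zero, then the $L^2$ limit of $|\xi|^s\wh u_n$ vanishes away from the origin, so $\|u_n\|\to0$. This gives the embedding, and \eqref{eqn::trace} passes to the limit.
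\end{proof}

\subsection{The Green's function}

For $\psi\in C_0^\infty(\HH)$, Lemma~\ref{lem::trace} shows that there is a unique $G\psi\in\CH$ with $\langle G\psi,u\rangle=(u,\psi)$ for all $u\in\CH$. We need one result from the literature, namely Boggio's formula, which is proved for all $s>0$ in \cite{DG17,AJS18}. It states that the corresponding operator for a ball with center $z$ and radius $R$ has the kernel
\begin{equation}\label{eqn::boggio}
G(x,x')=k_{d,s}\,|x-x'|^{2s-d}\int_0^{\ell(x)\ell(x')/|x-x'|^2}\frac{\tau^{s-1}}{(1+\tau)^{d/2}}\,d\tau,
\end{equation}
where $k_{d,s}>0$ and $\ell(x)=(R^2-|x-z|^2)/R$.

Take $z=(0,R)$ and let $R\to\infty$. The balls increase to $\HH$ and $\ell(x)$ increases to $2y$. The solution in each ball is the orthogonal projection of $G\psi$ onto the corresponding subspace of $\CH$, and these projections converge to $G\psi$. So \eqref{eqn::boggio} with $\ell(x)=2y$ is the kernel of $G$ in $\HH$. We read off the following properties.
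\begin{enumerate}[(G1)]
\item $G$ is positive and smooth off the diagonal, and $G(rx,rx')=r^{2s-d}G(x,x')$.
\item $G(x,x')\leq C(yy')^s|x-x'|^{-d}$.
\item For $y,y'\in[1,2]$ and $|x-x'|\leq1$, the kernel $G(x,x')$ is at most $C$ if $s>d/2$, at most $C\log(2/|x-x'|)$ if $s=d/2$, and at most $C|x-x'|^{2s-d}$ if $s<d/2$.
\end{enumerate}

We fix $f\in C_0^\infty(S\times(3,4))$ with $f\geq0$ and $\int f=1$, and we put $\varphi=Gf$. If $x\in\ol S\times(0,2]$ and $x'$ is in the support of $f$, then $|x-x'|$ is comparable to $1$ and the upper limit in \eqref{eqn::boggio} is comparable to $y$. Therefore $\varphi$ is smooth in $\{0<y<3\}$ and
\begin{equation}\label{eqn::hopf}
\varphi(\theta,y)\geq c_0\,y^s\quad\text{for all}\quad(\theta,y)\in\ol S\times(0,2].
\end{equation}

\subsection{Local sets}

The field of order $s$ on $\HH$ is the centered Gaussian distribution $\Gamma$ for which $(\Gamma,\psi)$ has variance $\|G\psi\|^2$. For a relatively closed set $A\subseteq\HH$, let $P_A$ be the orthogonal projection of $\CH$ onto the orthogonal complement of $\CH(\HH\setminus A)$.

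\begin{definition}\label{def::local}
Let $(\Gamma,A,h_A)$ be a coupling of the field with a random relatively closed set $A\subseteq\HH$ and a random distribution $h_A$ on $\HH$. We say that $A$ is a {\bf local set} with conditional mean $h_A$ if the following hold.
\begin{enumerate}[(i)]
\item The restriction of $h_A$ to $\HH\setminus A$ is almost surely a continuous function.
\item Given $(A,h_A)$, the distribution $\Gamma-h_A$ is centered Gaussian, and $(\Gamma-h_A,\psi)$ has variance $\|(1-P_A)G\psi\|^2$ for each $\psi\in C_0^\infty(\HH)$.
\end{enumerate}
\end{definition}

This is the analog of the definition in \cite{SS13}. One usually also requires $(-\Delta)^sh_A=0$ off $A$, but we will only need continuity.

We fix a countable set $\CD\subseteq C_0^\infty(\HH)$ such that, for each open $U\subseteq\HH$, the elements of $\CD$ supported in $U$ are dense in $\CH(U)$. To construct it, take for each finite union of closed rational cubes in $\HH$ a countable dense set of smooth functions supported there. Then for $u\in\CH$,
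\begin{equation}\label{eqn::projection}
\|P_Au\|=\inf\{\|u-\gamma\|:\gamma\in\CD,\ \operatorname{supp}\gamma\cap A=\emptyset\}.
\end{equation}
In particular, $P_A$ depends measurably on $A$.

\begin{remark}\label{rem::ball}
Let $s=d/2$. Then \eqref{eqn::boggio} is the same function of the hyperbolic distance between $x$ and $x'$ in a ball as in $\HH$. So composition with a M\"obius map between these domains carries one field to the other, and is an isometry of their Cameron--Martin spaces. It also preserves the property of being smooth and supported off a closed set. It therefore carries local sets to local sets. The same is true of the dilations of $\HH$.
\end{remark}

\section{Pushing a local set to the boundary}\label{sec::tilt}

For $t>0$, define a probability measure $\Q_t$, equivalent to $\p$, by
\[ \frac{d\Q_t}{d\p}=\exp\Big(-t(\Gamma,f)-\tfrac12t^2\|\varphi\|^2\Big). \]
For $K>0$, let $E_K$ be the event that $h_A\geq-K$ in $\CB$. When $s<d/2$, we add to $E_K$ the requirement that $h_A\leq K$ in $\CB$. This section is devoted to the following estimate.

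\begin{proposition}\label{prop::key}
For all $K,\epsilon>0$ there exists $t>0$, depending only on $d$, $s$, $K$ and $\epsilon$, with the following property. For every local set $A$, there is an event of $\Q_t$-probability at most $\epsilon$ outside of which $E_K$ implies:
\begin{itemize}
\item[$(*)$] There is a connected set $O\subseteq\CB\setminus A$ such that each of the two sets
\[ O\cap\{x_1>1/2,\ y<\epsilon\}\quad\text{and}\quad O\cap\{x_1<-1/2,\ y<\epsilon\} \]
contains a point at which $h_A<\epsilon$ and a point at which $h_A>-\epsilon$.
\end{itemize}
\end{proposition}

It will matter in Section~\ref{sec::log} that $t$ does not depend on the local set. The proof rests on three lemmas. Throughout we write
\[ v=P_A\varphi,\qquad V=\|v\|^2,\qquad \wt h=h_A+tv. \]

\subsection{The tilted field}

\begin{lemma}\label{lem::tilt}
For every $t>0$ and $\psi\in C_0^\infty(\HH)$,
\begin{equation}\label{eqn::second_moment}
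\E_{\Q_t}\big[(\wt h,\psi)^2\big]\leq\|G\psi\|^2 .
\end{equation}
Moreover, if $h_A\geq-K$ in $\CB$, then
\begin{equation}\label{eqn::capacity}
tV\leq K+(\wt h,f).
\end{equation}
\end{lemma}

\begin{proof}
The covariance of $(\Gamma,f)$ and $(\Gamma,\psi)$ under $\p$ is $\langle\varphi,G\psi\rangle=(\varphi,\psi)$. So under $\Q_t$, the variable $(\Gamma+t\varphi,\psi)$ is centered Gaussian with variance $\|G\psi\|^2$.

The conditional law of $\Gamma-h_A$ given $(A,h_A)$ under $\Q_t$ is its conditional law under $\p$, weighted by $\exp(-t(\Gamma-h_A,f))$ and normalized. By Definition~\ref{def::local}, the conditional mean of $(\Gamma-h_A,\psi)$ under $\Q_t$ is thus
\[ -t\langle(1-P_A)\varphi,(1-P_A)G\psi\rangle=-t(\varphi-v,\psi). \]
Consequently $\E_{\Q_t}[(\Gamma+t\varphi,\psi)\,|\,A,h_A]=(\wt h,\psi)$, and \eqref{eqn::second_moment} follows from Jensen's inequality.

Finally, $(v,f)=\langle v,\varphi\rangle=V$. Hence $tV=(\wt h,f)-(h_A,f)$, which gives \eqref{eqn::capacity}.
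\end{proof}

\subsection{Segments which miss the set}

The next lemma is deterministic. It shows that when $V$ is small, most vertical segments lie in one component of the complement of $A$.

\begin{lemma}\label{lem::segments}
There is a constant $C_1$ with the following property. Let $\delta\in(0,1)$, and let $A\subseteq\HH$ be relatively closed with $C_1V/\delta<|S|$. Then $\CB\setminus A$ has a component $O$ such that the open set
\[ \Theta=\{\theta\in S:\{\theta\}\times[\delta,2]\subseteq O\} \]
satisfies $|S\setminus\Theta|\leq C_1V/\delta$.
\end{lemma}

\begin{proof}
For $|w|\leq2\sqrt d$, let $Z_w$ be the set of $\theta\in\R^{d-1}$ such that the half-line $\{(\theta+yw,y):y>0\}$ meets $A\cap(\ol S\times[\delta,2])$. Let $\gamma\in C_0^\infty(\HH\setminus A)$ and $u=\varphi-\gamma$. The function $u$ is continuous in $\{0<y<3\}$ and equal to $\varphi$ on $A$. By \eqref{eqn::hopf}, the integrand in \eqref{eqn::trace} is therefore at least $c_0^2\delta$ on $Z_w$. Taking the infimum over $\gamma$, we obtain
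\begin{equation}\label{eqn::shadow}
|Z_w|\leq CV/\delta .
\end{equation}

To each pair $(\theta,\theta')\in S^2$ associate the union of three segments: $\{\theta\}\times[\delta,2]$, $\{\theta'\}\times[\delta,2]$, and the segment from $(\theta,1)$ to $(\theta',2)$. This is a connected subset of $\CB$. If it meets $A$, then $\theta\in Z_0$, or $\theta'\in Z_0$, or $\theta-w\in Z_w$ with $w=\theta'-\theta$. By \eqref{eqn::shadow}, using the variables $(\theta,w)$ in the last case, the pairs for which this happens form a set of measure at most $CV/\delta$.

By Fubini's theorem, for a suitable $C_1$ there is a $\theta\in S$ for which the set of such $\theta'$ has measure at most $C_1V/\delta$. This is less than $|S|$, so $\{\theta\}\times[\delta,2]$ misses $A$. We take $O$ to be the component which contains this segment.
\end{proof}

\subsection{Averages across a thin layer}

Fix $\beta\in C_0^\infty((1,2))$ with $\beta\geq0$ and $\int\beta=1$. For $\delta\in(0,1)$, let $\beta_\delta(y)=\delta^{-1}\beta(y/\delta)$, and write $g\otimes\beta_\delta$ for the function $g(\theta)\beta_\delta(y)$. If $u$ is a distribution on $\HH$, we define a distribution $Y_\delta u$ on $S$ by
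\[ (Y_\delta u,g)=(u,g\otimes\beta_\delta). \]
When $u$ is a function, $Y_\delta u(\theta)=\int u(\theta,y)\beta_\delta(y)\,dy$. Part (iii) of the next lemma is what allows us to control the part of $h_A$ that is carried by $A$.

\begin{lemma}\label{lem::layer}
Let $\delta\in(0,1)$ and $t>0$.
\begin{enumerate}[(i)]
\item For $u\in\CH$, we have $\|Y_\delta u\|_{L^2(S)}\leq C\delta^{s-1/2}\|u\|$.
\item For $g\in C_0^\infty(S)$, we have $\E_{\Q_t}[(Y_\delta\wt h,g)^2]\leq C\delta^{2s-1}\|g\|_{L^2(S)}^2$.
\item If $s\geq d/2$, then $Y_\delta\wt h\in L^2(S)$ almost surely, and $\E_{\Q_t}\|Y_\delta\wt h\|_{L^2(S)}^2\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eqn::trace} with $w=0$. By duality it gives $\|G(g\otimes\beta_\delta)\|\leq C\delta^{s-1/2}\|g\|_{L^2(S)}$. Together with \eqref{eqn::second_moment}, this proves (ii).

For (iii), consider the non-negative definite kernel
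\[ J_\delta(\theta,\theta')=\iint G\big((\theta,y),(\theta',y')\big)\beta_\delta(y)\beta_\delta(y')\,dy\,dy'. \]
By (G1)--(G3) and dominated convergence, it is continuous and $J_\delta(\theta,\theta)=\delta^{2s-d}J_1(0,0)\leq C$. Let $(g_n)$ be an orthonormal basis of $L^2(S)$ contained in $C_0^\infty(S)$, and put $X_n=(Y_\delta\wt h,g_n)$. By \eqref{eqn::second_moment} and Mercer's theorem,
\[ \E_{\Q_t}\sum_nX_n^2\leq\sum_n\iint J_\delta(\theta,\theta')g_n(\theta)g_n(\theta')\,d\theta\,d\theta'=\int_SJ_\delta(\theta,\theta)\,d\theta\leq C. \]
For each fixed $g\in C_0^\infty(S)$, part (ii) shows that $(Y_\delta\wt h,g)=\sum_n(g,g_n)X_n$ almost surely. The space of test functions is separable, so $Y_\delta\wt h=\sum_nX_ng_n$ almost surely.
\end{proof}

\subsection{Proof of Proposition~\ref{prop::key}}

Fix smooth probability densities $g_+$ and $g_-$, with $g_\pm$ compactly supported in $S\cap\{\pm\theta_1>1/2\}$. Let $\delta\in(0,1)$, to be chosen at the end, and set
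\[ t=\delta^{-s}. \]
By Lemmas~\ref{lem::tilt} and~\ref{lem::layer} and Chebyshev's inequality, there is a constant $L$, depending on $\epsilon$ but not on $\delta$ or on the local set, such that all of the following hold outside an event of $\Q_t$-probability at most $\epsilon$:
\begin{enumerate}[(a)]
\item $|(\wt h,f)|\leq L$;
\item $|(Y_\delta\wt h,g_\pm)|\leq L\delta^{s-1/2}$ for both signs;
\item if $s\geq d/2$, then $\|Y_\delta\wt h\|_{L^2(S)}\leq L$.
\end{enumerate}
Suppose that (a)--(c) and $E_K$ occur. We write $C'$ for constants which may also depend on $K$ and $L$.

By \eqref{eqn::capacity} and (a), we have $V\leq(K+L)\delta^s$. So for small $\delta$, Lemma~\ref{lem::segments} provides a component $O$ with
\begin{equation}\label{eqn::theta}
|S\setminus\Theta|\leq C'\delta^{s-1}.
\end{equation}
Lemma~\ref{lem::layer}(i) gives
\[ t\|Y_\delta v\|_{L^2(S)}\leq C\delta^{-s}\delta^{s-1/2}V^{1/2}\leq C'\delta^{(s-1)/2}. \]
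Since $h_A=\wt h-tv$, it follows that
\begin{equation}\label{eqn::layer_bounds}
|(Y_\delta h_A,g_\pm)|\leq C'\delta^{(s-1)/2}\quad\text{and}\quad\|Y_\delta h_A\|_{L^2(S)}\leq C'.
\end{equation}
The first bound uses (b). The second uses (c) when $s\geq d/2$. When $s<d/2$, it holds because $|h_A|\leq K$ in $\CB$.

By \eqref{eqn::theta}, \eqref{eqn::layer_bounds} and the Cauchy--Schwarz inequality,
\[ \Big|\int_\Theta g_\pm\,Y_\delta h_A\Big|\leq|(Y_\delta h_A,g_\pm)|+\|g_\pm\|_\infty\,|S\setminus\Theta|^{1/2}\,\|Y_\delta h_A\|_{L^2(S)}\leq C'\delta^{(s-1)/2}. \]
Also $\int_\Theta g_\pm\geq1/2$ for small $\delta$, by \eqref{eqn::theta}. The open set $\Theta\times(\delta,2\delta)$ lies in $O$, where $h_A$ is a continuous function. We have shown that the average of this function over $\Theta\times(\delta,2\delta)$, with weight $g_\pm\otimes\beta_\delta$, is at most $2C'\delta^{(s-1)/2}$ in absolute value. Since $s>1$, we can choose $\delta<\epsilon/2$ so small that this bound is less than $\epsilon$. Then $(*)$ holds. \qed

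\section{The log-correlated field}\label{sec::log}

In this section $d\geq3$ and $s=d/2$, so that $s>1$. Proposition~\ref{prop::key} describes a very unlikely behavior of the field. We turn it into an almost sure statement by applying it at a very small scale, where the tilt has almost no effect on the probability of any given event.

For $r>0$, let $\Gamma_r=\Gamma(r\,\cdot)$ and
\[ M_{t,r}=\exp\Big(-t(\Gamma_r,f)-\tfrac12t^2\|\varphi\|^2\Big). \]

\begin{lemma}\label{lem::mixing}
For every $t>0$ and every event $E$, we have $\E[M_{t,r}\one_E]\to\p[E]$ as $r\to0$.
\end{lemma}

\begin{proof}
Since $\Gamma_r$ has the law of $\Gamma$, the variables $M_{t,r}$ are bounded in $L^2(\p)$ for fixed $t$. For $\psi\in C_0^\infty(\HH)$,
\[ \E\big[M_{t,r}\,e^{i(\Gamma,\psi)}\big]=\E\big[e^{i(\Gamma,\psi)}\big]\exp\Big(-it\iint G(rx,x')f(x)\psi(x')\,dx\,dx'\Big), \]
and the double integral is $O(r^s)$ by (G2). The variables $e^{i(\Gamma,\psi)}$ span a dense subspace of $L^2(\sigma(\Gamma))$. Hence $M_{t,r}\to1$ weakly in that space, and $\E[M_{t,r}\one_E]=\E\big[M_{t,r}\,\p[E\,|\,\Gamma]\big]\to\p[E]$.
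\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
Replacing $(\Gamma,h_A,m)$ by $(-\Gamma,-h_A,-m)$, we see that it is enough to treat lower bounds. Let $I$ be the closed interval with endpoints $b_-$ and $b_+$. Fix $K,\rho,\eta>0$ and $b\in I$, and let $E$ be the event that
\[ h_A\geq-K\ \text{ in }B_\rho\quad\text{and}\quad|h_A+m-b|\geq2\eta\ \text{ on }B_\rho\setminus A. \]
It suffices to show that $\p[E]=0$. Indeed, we can then let $K,\rho,\eta$ range over the positive rationals and $b$ over a countable dense subset of $I$.

Let $\epsilon\in(0,\min(\eta,\rho))$. By \eqref{eqn::m}, if $\epsilon$ is small enough then
\begin{equation}\label{eqn::m_close}
|m(x)-b_\pm|<\eta\quad\text{whenever}\quad x\in B_\epsilon,\quad\pm x_1>0,\quad y<2\epsilon|x_1|.
\end{equation}
Let $t$ be given by Proposition~\ref{prop::key} for $K$ and $\epsilon$, and let $r$ be so small that $r\CB\subseteq B_\epsilon$. By Remark~\ref{rem::ball}, $r^{-1}A$ is a local set of $\Gamma_r$ with conditional mean $h_A(r\,\cdot)$. On $E$, this rescaled set satisfies $E_K$.

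We claim that on $E$ the rescaled set does not satisfy $(*)$. If it did, then $rO$ would be a connected subset of $B_\rho\setminus A$, and its image under the continuous function $h_A+m$ would be an interval. By $(*)$ and \eqref{eqn::m_close}, this interval would contain a number less than $\min(b_-,b_+)+2\eta$ and a number greater than $\max(b_-,b_+)-2\eta$. It would therefore meet $(b-2\eta,b+2\eta)$, which is impossible on $E$.

Proposition~\ref{prop::key}, applied to the rescaled set, now gives $\E[M_{t,r}\one_E]\leq\epsilon$. The value of $t$ does not depend on $r$. Letting $r\to0$ and using Lemma~\ref{lem::mixing}, we obtain $\p[E]\leq\epsilon$. Since $\epsilon$ can be taken arbitrarily small, $\p[E]=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor::main}]
In all three cases $h_A$ is bounded from below. In case (i), Theorem~\ref{thm::main} would force a finite set to contain an interval of positive length. In cases (ii) and (iii), apply Theorem~\ref{thm::main} with $m=0$. It would force $0$ to belong to $\{-a,b\}$ or to $\{-a\}$, respectively.
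\end{proof}

\section{Fields of other orders}\label{sec::orders}

We return to general $d\geq2$ and $s>1$.

\subsection{Two-valued sets}

\begin{proof}[Proof of Theorem~\ref{thm::orders}(i)]
Suppose that such a local set exists. The measures $\Q_t$ and $\p$ are equivalent, so the assumed bounds also hold $\Q_t$-almost surely. Apply Proposition~\ref{prop::key} with $\epsilon=\min(c,1/2)$. With positive probability, there is a connected subset of $\HH\setminus A$ containing a point at which $h_A<c$ and a point at which $h_A>-c$. By continuity it contains a point at which $|h_A|<c$. This is a contradiction.
\end{proof}

\subsection{First passage sets}

When $s<d/2$, Lemma~\ref{lem::layer}(iii) is not available. We will instead cut off the test function near $A$, and estimate the error using the next lemma. Fix a probability density $g\in C_0^\infty(S)$, and for $\delta\in(0,1)$ set
\[ \psi=g\otimes\beta_\delta\quad\text{and}\quad q=\psi/\varphi. \]
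Then $q\in C_0^\infty(S\times(\delta,2\delta))$, and $0\leq q\leq C\delta^{-1-s}$ by \eqref{eqn::hopf}. Using \eqref{eqn::trace} with $w=0$, we get for all $u,u'\in\CH$ that
\begin{equation}\label{eqn::q_bounds}
\Big|\int qu\Big|\leq C\delta^{-1/2}\|u\|\quad\text{and}\quad\Big|\int quu'\Big|\leq C\delta^{s-1}\|u\|\,\|u'\|.
\end{equation}

\begin{lemma}\label{lem::hs}
Suppose that $d<4s$. For all $t>0$ and $\delta\in(0,1)$, there is a random variable $N$ with $\E_{\Q_t}[N^2]\leq C\delta^{2s-d-1}$ such that almost surely
\[ |(\wt h,qu)|\leq N\|u\|\quad\text{for all}\quad u\in\{\varphi-\gamma:\gamma\in\CD\}. \]
\end{lemma}

\begin{proof}
Let $(e_n)$ be an orthonormal basis of $\CH$ contained in $C_0^\infty(\HH)$, and put $N^2=\sum_n(\wt h,qe_n)^2$. Define the bounded operator $T\colon\CH\to L^2(\HH)$ by $Tu=\sqrt q\,u$. Then $T^*Te_n=G(qe_n)$, while $TT^*$ has kernel $\sqrt{q(x)}\,G(x,x')\sqrt{q(x')}$. The operators $T^*T$ and $TT^*$ have the same Hilbert--Schmidt norm, so \eqref{eqn::second_moment} gives
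\[ \E_{\Q_t}[N^2]\leq\sum_n\|G(qe_n)\|^2=\iint q(x)\,G(x,x')^2\,q(x')\,dx\,dx'. \]
Since $d<4s$, properties (G2) and (G3) show that the integral of $G(x,\cdot)^2$ over $\R^{d-1}\times(1,2)$ is bounded uniformly over $x$ in that slab. By (G1), the corresponding integral for the slab $\R^{d-1}\times(\delta,2\delta)$ is at most $C\delta^{4s-d}$. Hence
\[ \E_{\Q_t}[N^2]\leq C\delta^{-2-2s}\cdot\delta\cdot\delta^{4s-d}=C\delta^{2s-d-1}. \]

Now fix $u=\varphi-\gamma$ with $\gamma\in\CD$, and note that $qu\in C_0^\infty(\HH)$. Let $u_k=\sum_{n\leq k}\langle u,e_n\rangle e_n$. By \eqref{eqn::second_moment}, the second moment of $(\wt h,q(u-u_k))$ is at most $\|T^*T(u-u_k)\|^2$, which tends to zero. Since $|(\wt h,qu_k)|\leq N\|u\|$ for each $k$, we get $|(\wt h,qu)|\leq N\|u\|$ almost surely. The lemma follows because $\CD$ is countable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::orders}(ii)]
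Suppose that $a>0$ and that almost surely $h_A\geq-a$ and $h_A=-a$ off $A$. Since $s>1$ and $d<4s-2$, we can choose $\kappa$ with
\begin{equation}\label{eqn::kappa}
\max(1,\,d+1-2s)<\kappa<2s-1.
\end{equation}
Set $t=\delta^{-\kappa}$. By Lemmas~\ref{lem::tilt}, \ref{lem::layer}(ii) and~\ref{lem::hs}, there is a constant $L$, independent of $\delta$, such that with $\Q_t$-probability at least $1/2$ we have
\begin{equation}\label{eqn::fps_event}
V\leq\frac{a+L}t,\qquad|(\wt h,\psi)|\leq L\delta^{s-1/2},\qquad N\leq L\delta^{(2s-d-1)/2}.
\end{equation}

Let $\gamma\in\CD$ be supported off $A$, and let $u=\varphi-\gamma$. Then $\psi=q\gamma+qu$, and $(h_A+a,q\gamma)=0$. Since $\int\psi=1$, this gives $a+(h_A,\psi)=(h_A+a,qu)$. Substituting $h_A=\wt h-tv$, we find
\[ a=-(\wt h,\psi)+t(v,\psi)+(\wt h,qu)-t\int qvu+a\int qu. \]
We bound the second term by Lemma~\ref{lem::layer}(i), the third by Lemma~\ref{lem::hs}, and the last two by \eqref{eqn::q_bounds}. By \eqref{eqn::projection}, we may then let $\|u\|$ tend to $V^{1/2}$. On the event \eqref{eqn::fps_event}, the result is
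\[ a\leq C'\Big(\delta^{s-1/2}+(t\delta^{2s-1})^{1/2}+(t\delta^{d+1-2s})^{-1/2}+\delta^{s-1}+(t\delta)^{-1/2}\Big), \]
where $C'$ is a constant which does not depend on $\delta$. Both sides are deterministic and the event has positive probability, so the inequality holds for every $\delta\in(0,1)$. By \eqref{eqn::kappa}, the right side tends to zero as $\delta\to0$. This contradicts $a>0$.
\end{proof}

\section{Open questions}\label{sec::questions}

\subsection*{Existence}

\begin{question}
Does the field of order $s>1$ have first passage sets for some $d\geq4s-2$? The first case for the membrane model is $d=6$.
\end{question}

The condition $d<4s-2$ comes from the second moment bound in Lemma~\ref{lem::hs}, and we have no reason to think that it is sharp.

\begin{question}
Suppose that $d\geq3$ and that $A$ is a local set of the log-correlated field with $|h_A|\geq1$ off $A$. By Theorem~\ref{thm::main}, $h_A$ is unbounded in both directions near the origin. How slowly can its local averages grow?
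\end{question}

\subsection*{Other domains and discrete models}

\begin{question}
Does Corollary~\ref{cor::main}(iii) hold in every bounded domain? The lower bound \eqref{eqn::hopf} has no obvious substitute when the boundary is fractal.
\end{question}

\begin{question}
Consider the membrane model on a box in $\mathbf Z^4$. Reveal the field on the cluster of the boundary in the set where it exceeds $-a$, and on the neighbors of that cluster. What does the conditional mean look like at macroscopic scales?
\end{question}

\end{document}
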